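\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\EA}{\textnormal{EA}}
\newcommand{\ACA}{\textnormal{ACA}_0}
\newcommand{\Sot}{\textnormal{S}^1_2}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\CTi}{\textnormal{CT}^-_{\textnormal{int}}}
\newcommand{\KF}{\textnormal{KF}}
\newcommand{\FS}{\textnormal{FS}}
\newcommand{\Tar}{\textnormal{Tar}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\Reg}{\textnormal{Reg}}
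\newcommand{\Cor}{\textnormal{Cor}}
\newcommand{\Sat}{\textnormal{Sat}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\Wit}{\textnormal{Wit}}
\newcommand{\Cj}{\textnormal{Cj}}
\newcommand{\tow}{\textnormal{tow}}
\newcommand{\G}{\textnormal{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\res}{{\upharpoonright}}

\title{The exact strength of compositional truth without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compositional truth theory $\CT^-$ is conservative over its base theory, but it can add strength in the sense of interpretability and of the lengths of proofs. We determine how much. For every finitely axiomatised extension $A$ of Elementary Arithmetic $\EA$, the theory $\CT^-[A]$ is mutually interpretable with $\EA+\Con(A)$. Likewise, $\CT^-[\PA]$ with internal induction is mutually interpretable with $\EA+\Con(\PA)$. It follows that the former is not interpretable in the Kripke--Feferman theory $\KF^-[A]$ when $A$ is consistent, and that the latter is not interpretable in $\ACA$. In both cases, the speed-up over the base theory is the tower function composed with itself, up to a polynomial in the argument.
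\end{abstract}

\section{Introduction}

A basic question of axiomatic truth theory is how much a theory $U$ gains from a predicate $T$ which obeys Tarski's compositional conditions. If induction is not extended to $T$, the resulting theory $\CT^-[U]$ proves no new sentences in the language of $U$ (see \cite{kkl}, \cite{ev}, \cite{leigh}). For $U=\PA$, this remains so when we add internal induction, $\INT$, which says that the induction axiom for each arithmetical formula is true.

The Tarski Boundary programme asks which further principles destroy conservativeness. Many natural ones turn out to be equivalent to $\CT_0$, compositional truth with $\Delta_0$-induction.\footnote{See \cite{cies_book}, \cite{ep}, and \cite{clw}.} Wcisło \cite{wcislo} showed that if all propositional tautologies are true, then in every nonstandard model truth is preserved along all chains of implications of some nonstandard length. Cieśliński \cite{cies_ps} has since proved that this principle, too, is equivalent to $\CT_0$.

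These results do not measure the strength of the compositional axioms themselves. For that, the usual tools are interpretability and the lengths of proofs. The theory $\CT^-[\PA]$ is interpretable in $\PA$ and has at most polynomial speed-up over it \cite{elw}, but this depends on the fact that $\PA$ proves the consistency of each of its finite fragments. The picture changes when a single sentence asserts all the axioms of the base theory. Heck \cite{heck} showed that, for suitable finitely axiomatised $A$, the theory $\CT^-[A]$ interprets $\textnormal{Q}+\Con(A)$, where $\textnormal{Q}$ is Robinson's arithmetic. By the work of Fischer \cite{fischer}, $\CT^-[\PA]+\INT$ has non-elementary speed-up over $\PA$. In the other direction, Leigh \cite{leigh} verified conservativeness in $\textnormal{I}\Delta_0+\textnormal{Supexp}$, which bounds the speed-up by a finite iterate of the tower function. As far as we know, neither the interpretability degree nor the exact speed-up has been determined.

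The known lower bounds are the same as for predicative comprehension: $\ACA$ is mutually interpretable with $\textnormal{Q}+\Con(\PA)$, and its speed-up over $\PA$ is a single tower. One might therefore expect truth and comprehension to have the same strength. We show that compositional truth is worth exactly two such steps. For a consistent, finitely axiomatised $A\supseteq\EA$:
\begin{itemize}
\item $\CT^-[A]$ is mutually interpretable with $\EA+\Con(A)$.
\item $\CT^-[\PA]+\INT$ is mutually interpretable with $\EA+\Con(\PA)$, and hence with $\textnormal{Q}+\Con(\ACA)$. So it is not interpretable in $\ACA$.
\item In both cases, the speed-up is $\tow(\tow(n))$, up to a polynomial in $n$.
\item The theories $\KF^-[A]$, $\CT^-[A]$, $\FS^-[A]$ increase strictly in interpretability, in this order. Over $\PA$, all three are mutually interpretable \cite{elw}.
\end{itemize}

For the lower bound, we consider the class of all lengths for which the chain principle from \cite{wcislo} holds. Already in pure $\CT^-[A]$, this class is a model of $\EA+\Con(A)$. For the upper bound, we build a model together with its truth predicate, one element at a time. Each new element costs one exponential, so $\EA$ can continue the construction along a definable cut.

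\section{Preliminaries}

\subsection{Truth theories}

We refer to \cite{hp} for arithmetic and to \cite{halbach} for truth theories. The notation for syntax is collected in the appendix.

Throughout, $\LL$ is the language of arithmetic, possibly extended with finitely many relation symbols. By $\EA$ we mean $\textnormal{I}\Delta_0+\textnormal{Exp}$, with induction for bounded \emph{arithmetical} formulae only. We identify it with a single sentence axiomatising it. A \df{base theory} is an $\LL$-theory $U$ with a polynomial-time set of axioms, one of which is $\EA$. The theory $U\res n$ consists of $\EA$ and the axioms of $U$ with codes at most $n$.

\begin{definition}
Let $X$ be a new unary predicate letter. The formula $\Gamma(X,\phi)$ says that $\phi$ is an $\LL$-sentence and one of the following holds:
\begin{itemize}
\item $\phi$ is $R(t_1,\ldots,t_n)$, where $R$ is equality or a relation symbol of $\LL$, and $R(\val{t_1},\ldots,\val{t_n})$.
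\item $\phi$ is $\neg\psi$, and $\neg X(\psi)$.
\item $\phi$ is $\psi\wedge\eta$, and $X(\psi)\wedge X(\eta)$; similarly for $\vee$.
\item $\phi$ is $\exists v\,\psi$, and $\exists a\,X(\psi(\num a))$; similarly for $\forall$.
\end{itemize}
The sentences to which $X$ is applied here are the \df{children} of $\phi$. The sentence $\Reg(X)$ says that $X$ is \df{regular}: it agrees on the sentences $\phi(\bar s)$ and $\phi(\bar t)$ whenever $\bar s,\bar t$ are sequences of closed terms with the same values. We put
\[
\CT^-[U] := U+\Reg(T)+\forall\phi\in\Sent_{\LL}\,\big(T\phi\leftrightarrow\Gamma(T,\phi)\big).
\]
\end{definition}

We will often substitute formulae for predicate letters. If $\chi$ contains an additional letter $P$ and $\phi(\bar x)$ is a formula, then $\chi[\phi]$ results from replacing each $P(\bar u)$ with $\exists\bar x\,(\bar x=\bar u\wedge\phi)$. We always assume that $P$ is applied only to variables, and that these differ from $\bar x$. If $\phi$ has no free variables except $\bar x$, we write
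\[
\phi^T(\bar a)\quad\text{for}\quad T\,\exists\bar x\,(\bar x=\num{\bar a}\wedge\phi).
\]
In $\CT^-[\EA]$ this is equivalent to $T\phi(\num{\bar a})$. External induction on $\chi$ gives the following lemma, also for several predicate letters at once.

\begin{lemma}\label{lem_unfold}
For every standard formula $\chi(P;\bar y)$, the theory $\CT^-[\EA]$ proves that for all $\LL$-formulae $\phi(\bar x)$ and all $\bar a$,
\[
T\,\chi[\phi](\num{\bar a})\leftrightarrow\chi(\phi^T;\bar a).
\]
\end{lemma}

\begin{definition}
Let $\Sigma(P)$ be a sentence with an additional unary letter $P$. Its \df{instances} are the universal closures of the formulae $\Sigma[\psi]$, where $\psi(z)$ is an $\LL$-formula which may have further free variables not occurring in $\Sigma$. A base theory $U$ is \df{schematic} if it consists of $\EA$ and the instances of some $\Sigma$. In that case, we put
\[
\Int_\Sigma := \forall\phi(z)\ \Sigma(\phi^T),\qquad \CTi[U]:=\CT^-[\EA]+\Int_\Sigma .
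\]
\end{definition}

The theory $\CTi[U]$ is finitely axiomatised. By Lemma \ref{lem_unfold}, it proves all axioms of $U$, with proofs of polynomial length. Thus $\CTi[\PA]$ is the usual theory $\CT^-[\PA]+\INT$. A finitely axiomatised base theory $A$ is schematic, with $P$ not occurring in $\Sigma$, and then $\CTi[A]$ is just $\CT^-[A]$.

\subsection{Cuts, interpretations, and lengths of proofs}

We write $V\rhd U$ if $V$ interprets $U$, and $V\bowtie U$ for mutual interpretability. Interpretations may restrict the domain and may translate equality as a congruence. A \df{cut} in a theory is a formula which provably defines a downward closed class containing $0$ and closed under successor. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. By $\tow^j$ we mean the $j$-fold composition of $\tow$. Finally, let
\[
\G(U):=\Sot+\Con(U),
\]
where $\Sot$ is Buss's bounded arithmetic. This theory is finitely axiomatisable and mutually interpretable with $\textnormal{Q}+\Con(U)$. If $U,V$ are finitely axiomatised and $V\rhd U$, then $\Sot$ proves $\Con(V)\rightarrow\Con(U)$.

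We will use three classical results.\footnote{For Theorem \ref{th_cuts}, see \cite{hp} and \cite{pudlak_lengths}. For Theorem \ref{th_g2}, see \cite{pudlak_cuts} and \cite{pudlak_lengths}. Theorem \ref{th_visser} builds on \cite{wp}; see \cite{visser_frege} and \cite{visser_free}.}

\begin{theorem}[Solovay, Pudlák]\label{th_cuts}
Let $I$ be a cut in a theory $V\supseteq\Sot$.
\begin{enumerate}
\item There is a cut $J\subseteq I$ closed under $+$, $\times$, and $\omega_1(x)=x^{\log x}$.
\item The sentences ``$\tow(\num n)$ exists and belongs to $I$'' have $V$-proofs of length $n^{O(1)}$. The construction of these proofs can be verified in $\EA$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pudlák; Friedman, Pudlák]\label{th_g2}
Let $V\supseteq\textnormal{Q}$ be a consistent theory with a polynomial-time set of axioms.
\begin{enumerate}
\item $V$ does not interpret $\G(V)$.
\item For some $\delta>0$ and all large $m$, every $V$-proof of ``$V$ has no proof of a contradiction of length at most $m$'', with $m$ written in binary, has length at least $m^\delta$.
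\end{enumerate}
\end{theorem}

\begin{theorem}[Wilkie--Paris, Visser]\label{th_visser}
For every base theory $U$, we have $\EA+\Con(U)\bowtie\G(\G(U))$. Moreover, $\ACA\bowtie\G(\PA)$.
\end{theorem}

In particular, for consistent $U$, the theory $\EA+\Con(U)$ is strictly above $\textnormal{Q}+\Con(U)$ in interpretability.

\section{The interpretability degree of compositional truth}

This section is devoted to the proof of the main theorem.

\begin{theorem}\label{th_main}
Let $U$ be a base theory.
\begin{enumerate}
\item $\CT^-[U]\bowtie\EA+\{\Con(U\res\num n): n\in\omega\}$.
\item If $U$ is schematic, then $\CTi[U]\bowtie\EA+\Con(U)$.
\end{enumerate}
In particular, $\CT^-[A]\bowtie\EA+\Con(A)$ for every finitely axiomatised base theory $A$, and $\CT^-[\PA]+\INT\bowtie\EA+\Con(\PA)$.
\end{theorem}

We first interpret the arithmetical theories in the truth theories. The converse takes the remaining two subsections.

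\subsection{The cut of sequential induction}

In this subsection we work in $\CT^-[\EA]$.

\begin{definition}
Let $I$ be the class of all $c$ such that for every $e\leq c$ and every coded sequence $(\phi_i)_{i\leq e}$ of sentences,
\[
T\phi_0\wedge\forall i<e\,(T\phi_i\rightarrow T\phi_{i+1})\ \rightarrow\ T\phi_e .
\]
\end{definition}

Clearly, $I$ is a cut.\footnote{The statement that $I$ contains all numbers is the sequential induction principle of \cite{clw}, which is equivalent to $\CT_0$ over $\CT^-[\PA]$. The uniform overspill theorem of \cite{wcislo} says that, under propositional soundness, $I$ has a nonstandard element in every nonstandard model.}

\begin{lemma}\label{lem_ind}
Let $\chi(P;v,\bar y)$ be a standard formula. For every formula $\phi$, all $\bar a$, and every $c\in I$, induction on $v$ for $\chi(\phi^T;v,\bar a)$ holds up to $c$.
\end{lemma}
\begin{proof}
Apply the definition of $I$ to the sentences $\chi[\phi](\num i,\num{\bar a})$, $i\leq c$, and use Lemma \ref{lem_unfold}.
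\end{proof}

The next lemma combines a definition by cases with the doubling argument familiar from the shortening of cuts.

\begin{lemma}\label{lem_exp}
If $c\in I$, then $2^c\in I$.
\end{lemma}
\begin{proof}
As $I$ is closed under successor, it suffices to consider a sequence $(\phi_i)_{i\leq e}$ with $e<2^c$. Assume $T\phi_0$ and $T\phi_i\rightarrow T\phi_{i+1}$ for all $i<e$. Put $\phi_i:=\phi_e$ for $e<i<2^c$. Define formulae $\sigma_{j,a}(v)$, for $j\leq c$ and $a<2^{c-j}$, by
\begin{align*}
\sigma_{0,a}&:=\phi_a,\\
\sigma_{j+1,a}&:=\big(v<\num m\wedge\sigma_{j,2a}\big)\vee\big(\neg\,v<\num m\wedge\sigma_{j,2a+1}\big),\quad\text{where } m=(2a+1)2^j .
\end{align*}
Let $\sigma:=\sigma_{c,0}$. Fix $i<2^c$ and put $\rho_j:=\sigma_{j,\lfloor i/2^j\rfloor}(\num i)$ for $j\leq c$. If $a=\lfloor i/2^{j+1}\rfloor$, then $\lfloor i/2^j\rfloor$ is $2a$ when $i<(2a+1)2^j$, and is $2a+1$ otherwise. So the compositional axioms give $T\rho_j\leftrightarrow T\rho_{j+1}$ for $j<c$. Applying $c\in I$ to the sequences $(\rho_j)$ and $(\neg\rho_j)$, we obtain
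\[
\sigma^T(i)\leftrightarrow T\phi_i .
\]
Now consider the following statement about $j$:
\[
\forall a,b\ \big(a\leq b\leq e\wedge b\leq a+2^j\wedge\sigma^T(a)\rightarrow\sigma^T(b)\big).
\]
It holds for $j=0$ by assumption. It passes from $j$ to $j+1$, since we can split $[a,b]$ at $\min(b,a+2^j)$. By Lemma \ref{lem_ind}, it holds for $j=c$. Taking $a=0$ and $b=e$, we get $T\phi_e$.
\end{proof}

To show that proofs in $I$ are sound, we apply $T$ to partial satisfaction predicates of nonstandard complexity. This idea comes from the proof in \cite{wl} that $\CT_0$ is not conservative.

\begin{lemma}\label{lem_sound}
Let $U$ be schematic and let $\chi(v)$ be a standard $\LL$-formula. Then $\CTi[U]$ proves: if $p\in I$ is a $U$-proof of $\chi(\num m)$, then $\chi(m)$.
\end{lemma}
\begin{proof}
Let $\Psi(P;x,y)$ be the standard formula expressing one step of Tarski's definition of satisfaction. It says that $x$ is a formula, $y$ is an assignment, and either $x$ is atomic and holds under $y$, or $x=\neg x'$ and $\neg P(x',y)$, or $x=\exists v\,x'$ and $P(x',y[v{:=}a])$ for some $a$, and so on. Define
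\[
\Sat_0(x,y):=(0\neq0),\qquad \Sat_{j+1}(x,y):=\Psi[\Sat_j],
\]
and write $S_j$ for $\Sat_j^T$. By Lemma \ref{lem_unfold}, we have $S_{j+1}(x,y)\leftrightarrow\Psi(S_j;x,y)$.

Let $c:=p+1$, so that $c\in I$. By the same lemma, there is a coded sequence of sentences $(\epsilon_j)_{j\leq c}$ such that $T\epsilon_j$ holds iff $S_j$ and $S_{j+1}$ agree on all formulae of depth less than $j$, under all assignments. Trivially, $T\epsilon_0$. Also $T\epsilon_j\rightarrow T\epsilon_{j+1}$, since $\Psi(P;x,y)$ applies $P$ only to immediate subformulae of $x$. Hence $T\epsilon_c$. So $S:=S_c$ satisfies Tarski's conditions for all formulae of depth less than $c$. This includes all formulae in $p$.

By Lemma \ref{lem_ind}, we have induction up to $c$ for every standard formula of $\LL\cup\{S\}$. By induction on depth, $S(\psi,y)$ depends only on the values of $y$ at the free variables of $\psi$, and the usual substitution lemma holds, for all $\psi$ of depth less than $c$. Therefore the logical axioms in $p$ are satisfied under all assignments, and the rules of inference preserve this property. The sentence $\EA$, if it occurs in $p$, is satisfied by finitely many applications of Tarski's conditions.

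Suppose that the universal closure of $\Sigma[\psi]$ occurs in $p$, and fix an assignment $y$. Let $Z:=\{a: S(\psi,y[z{:=}a])\}$. Finitely many applications of Tarski's conditions show that $S(\Sigma[\psi],y)$ is equivalent to $\Sigma(Z)$. By Lemma \ref{lem_unfold}, $Z=\phi^T$ for a formula $\phi(z)$ built from $\Sat_c$ and the numerals for $\psi$ and $y$. So $\Sigma(Z)$ holds by $\Int_\Sigma$. Induction on the length of the quantifier prefix shows that the universal closure is satisfied as well.

By induction on the lines of $p$, its last line $\chi(\num m)$ is satisfied. Since $\chi$ is standard, Tarski's conditions give $\chi(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}, direction $\rhd$]
By Lemma \ref{lem_exp}, $I$ is an initial segment closed under addition, multiplication and exponentiation, so it satisfies $\EA$. If $U$ is schematic, then by Lemma \ref{lem_sound} the theory $\CTi[U]$ proves that $I$ satisfies $\Con(U)$. For an arbitrary $U$, apply this to each of the finite theories $U\res n$. The definition of $I$ does not depend on $n$, so we obtain a single interpretation.
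\end{proof}

\begin{remark}
Suppose that we drop regularity and let the quantifier axioms range over all closed terms instead of numerals. It was left open in \cite{clw} whether this variant of $\CT_0$ is conservative over $\PA$; see \cite{cies_ps}, Section 4.2. It is not. In this variant, $\phi^T(\bar a)$ holds iff $T\phi(\bar t)$ for some terms $\bar t$ with values $\bar a$. Since $\phi$ occurs in $\chi[\phi]$ only behind the quantifiers $\exists\bar x$, Lemma \ref{lem_unfold} still holds, with any terms denoting $\bar a$ in place of the numerals. The proofs of Lemmas \ref{lem_ind} and \ref{lem_sound} use compositionality only through that lemma. Under $\Delta_0$-induction, $I$ contains all numbers. So Lemma \ref{lem_ind} gives internal induction, and Lemma \ref{lem_sound} gives $\Con(\PA)$.
\end{remark}

\subsection{Repairing a partial truth predicate}

Suppose that a predicate is compositional to a great depth below finitely many sentences. We want to make it compositional below one more sentence, without changing the truth values of the old ones. This is a quantitative form of the extension step of Enayat and Visser \cite{ev}. A similar exponential estimate occurs in the approximations of \cite{kkl} and \cite{leigh}.

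The \df{shape} of a sentence is obtained by replacing all its atomic subformulae with $0=0$. The shape of a child of $\phi$ is an immediate subformula of the shape of $\phi$. If $x$ is a sentence, let $N_d(x)$ be the set of subformulae which occur in the shape of $x$ at distance at most $d$ from the root. Otherwise, let $N_d(x)=\emptyset$. Then $|N_d(x)|<2^{d+1}$, and $N_d(y)\subseteq N_{d+1}(x)$ whenever $y$ is a child of $x$.

For a coded set $F$ of shapes, $\Cor(X,F)$ says that $X$ is \df{correct} on $F$, that is, $X(\phi)\leftrightarrow\Gamma(X,\phi)$ for all sentences $\phi$ with shapes in $F$. The \df{repair} of $X$ at a shape $\tau$ is the predicate which agrees with $\Gamma(X,\cdot)$ on the sentences of shape $\tau$, and with $X$ elsewhere. The following facts are provable in $\EA$, without any induction for $X$:
\begin{itemize}
\item[(R1)] The repair of $X$ at $\tau$ is correct at $\tau$. It is also correct at each shape with a smaller code at which $X$ is correct.
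\item[(R2)] If $X$ is regular, then so is its repair.
\end{itemize}
For (R1), note that the value of $\Gamma(X,\phi)$ depends only on sentences whose shapes are smaller than that of $\phi$. For (R2), note that the sentences $\phi(\bar s)$ and $\phi(\bar t)$ have the same shape. If $\bar s$ and $\bar t$ have the same values, then either these sentences are atomic and have the same truth value, or their corresponding children are related in the same way.

Let $\LL^+$ be $\LL$ with new constants $c_0,c_1,\ldots$. Write $\chi^1$ for $\chi$ and $\chi^0$ for $\neg\chi$. For a binary sequence $t$ of length $k$, a number $d$, and an $\LL^+$-formula $\theta(z)$, define the $\LL^+$-sentence
\[
\Phi_{t,d}[\theta]\ :=\ \Reg(\theta)\wedge\bigwedge_{i<k}\Big(\Cor\big(\theta,N_{\num d}(c_i)\big)\wedge\theta(c_i)^{t_i}\Big).
\]
If $d\leq d'$, then $\Phi_{t,d'}[\theta]$ implies $\Phi_{t,d}[\theta]$ in $\EA$.

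\begin{lemma}[Repair Lemma]\label{lem_repair}
The following is provable in $\EA$. Let $t$ have length $k$, let $D=d+2^{d+1}$, and let the constants of $\theta$ be among $c_0,\ldots,c_{k-1}$. Then there is a formula $\theta'$, with constants among $c_0,\ldots,c_k$, such that
\[
\EA\vdash\Phi_{t,D}[\theta]\rightarrow\Phi_{t0,d}[\theta']\vee\Phi_{t1,d}[\theta'].
\]
\end{lemma}
\begin{proof}
Let $m:=2^{d+1}$. Write $Y$ for $N_d(c_k)$ and $\tau_0<\tau_1<\cdots$ for its elements. These are definable from $c_k$. Let $\theta_0:=\theta$. For $l<m$, let $\theta_{l+1}$ be the formula which defines the repair of $\theta_l$ at $\tau_l$ if $l<|Y|$, and which agrees with $\theta_l$ otherwise. Put $\theta':=\theta_m$.

We describe the required derivation. Assume $\Phi_{t,D}[\theta]$. In $k$ steps, obtain a code of the set $\{c_0,\ldots,c_{k-1}\}$, and let $F_j:=\bigcup_{i<k}N_j(c_i)$. The sets $Y\cap F_j$ increase with $j$, and $|Y|<m$. So there is $j$ such that
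\[
d\leq j<D\quad\text{and}\quad Y\cap F_{j+1}\subseteq F_j .
\]
Fix such a $j$. For $l=0,1,\ldots,m$ in turn, we derive:
\begin{enumerate}
\item[(a)] $\theta_l$ is regular.
\item[(b)] $\theta_l$ is correct at $\tau_i$ for all $i<\min(l,|Y|)$.
\item[(c)] $\theta_l$ and $\theta$ differ only on sentences whose shapes lie outside $F_{j+1}$.
\end{enumerate}
For $l=0$, this is clear. If $l\geq|Y|$, nothing changes in the next step, so let $l<|Y|$. Then (a) and (b) pass to $l+1$ by (R2) and (R1). If $\tau_l\notin F_{j+1}$, so does (c). If $\tau_l\in F_{j+1}$, then $\tau_l\in F_j$. Thus $\theta$ is correct at $\tau_l$, and the immediate subformulae of $\tau_l$ belong to $F_{j+1}$. By (c), $\theta_l$ is then correct at $\tau_l$ as well. So the repair changes nothing, and again (c) is preserved.

Now take $l=m$. By (a) and (b), $\theta'$ is regular and correct on $Y$. Since $F_{d+1}\subseteq F_{j+1}$, item (c) shows that $\theta'$ is correct on $F_d$ and agrees with $\theta$ at $c_0,\ldots,c_{k-1}$. One of the two disjuncts follows, according to whether $\theta'(c_k)$ holds.

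It remains to see that $\EA$ proves the existence of this derivation. Each of the $m$ steps comes from one fixed derivation with two predicate letters, by substituting $\theta$, $\theta_l$, constants and numerals. Likewise, $\theta_{l+1}$ comes from substituting $\theta_l$ into a fixed formula. The total length is therefore polynomial in $k$, $2^m$, and the length of $\theta$. So the derivation is built by a recursion with an elementary bound, and bounded induction shows that it is a proof.
\end{proof}

\subsection{A Henkin construction along a cut}

We use the standard way of turning a complete theory on a cut into an interpretation; see \cite{visser_form}. Work in $\Sot$, and let $J$ be a cut closed under $+$, $\times$, and $\omega_1$. Then $J$ is closed under the usual syntactic operations, and $c_i\in J$ iff $i\in J$. A definable class $H\subseteq J$ of $\LL^+$-sentences is a \df{Henkin class} if:
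\begin{itemize}
\item For every sentence $\chi\in J$, exactly one of $\chi$, $\neg\chi$ is in $H$.
\item Every sentence in $J$ which is derivable in pure logic from two members of $H$ is in $H$.
\item If $\exists v\,\psi\in H$, then $\psi(c_i)\in H$ for some $i\in J$.
\end{itemize}
Such a class defines an $\LL$-structure $M_H$ with domain $J$. Its equality, its relations, and the graphs of its operations are read off from $H$. For a formula $\phi(z)\in J$, let $\phi^H:=\{i\in J:\phi(c_i)\in H\}$. By external induction, for every standard $\chi(P;\bar y)$,
\begin{equation}\label{eq_truth}
(M_H,\phi^H)\models\chi(i_1,\ldots,i_n)\quad\text{iff}\quad\chi[\phi](c_{i_1},\ldots,c_{i_n})\in H .
\end{equation}
Of course, $P$ need not occur in $\chi$.

From now on, we work in $\EA+\Con(U\res0)$. Following an idea of Feferman \cite{feferman}, call an $\LL^+$-sentence \df{refutable} if its negation is provable in some consistent $U\res n$. If $\Con(U)$ holds, this is ordinary refutability in $U$. In any case:
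\begin{itemize}
\item Every sentence refuted by $\EA$ is refutable.
\item If $\chi_0,\chi_1$ are refutable and $\EA\vdash\chi\rightarrow\chi_0\vee\chi_1$, then $\chi$ is refutable.
\item If $\chi(c_k)$ is refutable and $c_k$ does not occur in $\chi(v)$, then $\exists v\,\chi(v)$ is refutable.
\end{itemize}

\begin{definition}
A \df{condition of length $k$} is a pair $(\sigma,t)$, where $t$ is a binary sequence of length $k$ and $\sigma$ is an $\LL^+$-sentence with constants among $c_0,\ldots,c_{k-1}$. It is \df{viable} if for every $d$ there is a formula $\theta(z)$, with constants among $c_0,\ldots,c_{k-1}$, such that $\sigma\wedge\Phi_{t,d}[\theta]$ is not refutable.
\end{definition}

The bit $t_i$ will decide whether $T(c_i)$ holds. The formula $\theta$ may depend on $d$, and it is not a part of the condition. Let $\Wit(x,y)$ say that $y$ is a child of $x$ if $x$ is a sentence beginning with a quantifier, and that $y=x$ otherwise.

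\begin{lemma}\label{lem_extend}
Let $(\sigma,t)$ be a viable condition of length $k$. Let $\chi$ and $\exists v\,\psi$ be sentences with constants among $c_0,\ldots,c_{k-1}$, and let $i<k$. Then:
\begin{enumerate}
\item One of $(\sigma\wedge\chi,t)$ and $(\sigma\wedge\neg\chi,t)$ is viable.
\item For $\sigma':=\sigma\wedge(\exists v\,\psi\rightarrow\psi(c_k))$, one of $(\sigma',t0)$ and $(\sigma',t1)$ is viable.
\item The condition $(\sigma\wedge\Wit(c_i,c_k),\,tt_i)$ is viable.
\end{enumerate}
\end{lemma}
\begin{proof}
If two conditions are not viable, a single $d$ witnesses both failures: take the larger of the two witnesses.

For the first item, suppose that $d$ witnesses both failures. Then $\sigma\wedge\Phi_{t,d}[\theta]$ is refutable for every $\theta$, a contradiction.

For the second item, again suppose that $d$ witnesses both failures. Since exponentiation is total, $D=d+2^{d+1}$ exists. Choose $\theta$ such that $\sigma\wedge\Phi_{t,D}[\theta]$ is not refutable. As $c_k$ is a fresh constant, $\sigma'\wedge\Phi_{t,D}[\theta]$ is not refutable either. By Lemma \ref{lem_repair}, one of $\sigma'\wedge\Phi_{t0,d}[\theta']$ and $\sigma'\wedge\Phi_{t1,d}[\theta']$ is not refutable, contrary to the choice of $d$.

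For the third item, observe that if a predicate is correct at a quantified sentence, then it gives some child of that sentence the same truth value as the sentence itself. Therefore, for all $d$ and $\theta$,
\[
\EA\vdash\Phi_{t,d+1}[\theta]\rightarrow\exists y\,\Big(\Wit(c_i,y)\wedge\Cor\big(\theta,N_{\num d}(y)\big)\wedge\theta(y)^{t_i}\Big).
\]
Given $d$, choose $\theta$ such that $\sigma\wedge\Phi_{t,d+1}[\theta]$ is not refutable. As $c_k$ is fresh, $\sigma\wedge\Wit(c_i,c_k)\wedge\Phi_{tt_i,d}[\theta]$ is not refutable.
\end{proof}

The parameter $e$ in the next proposition is needed only for the speed-up theorem.

\begin{proposition}\label{prop_model}
There are definitions of classes $J$, $H$, $T$, with a parameter $e$, for which $\EA+\Con(U\res0)$ proves the following. If $e$ is an $\LL$-sentence which is not refutable, then:
\begin{enumerate}
\item $H$ is a Henkin class on the cut $J$. It contains every sentence $\chi\in J$ for which $e\wedge\neg\chi$ is refutable.
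\item $(M_H,T)\models\CT^-[\EA]$.
\item If $U$ is schematic and $\Con(U)$ holds, then $(M_H,T)\models\Int_\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
The condition $(e,\emptyset)$ is viable, as witnessed by the formula $z\neq z$. We pass from a viable condition of length $k$ to one of length $k+1$ in two moves.
\begin{itemize}
\item If $k$ codes an $\LL^+$-sentence, decide this sentence using Lemma \ref{lem_extend}(1).
\item If $k=2i+1$, apply Lemma \ref{lem_extend}(3) to $i$. If $k=2m$, apply Lemma \ref{lem_extend}(2) to the sentence $\exists v\,\psi$ with code $m$, or to $\exists v\,(v=v)$ if there is no such sentence.
\end{itemize}
The restrictions on constants are met, since a sentence containing $c_i$ has a code greater than $i$. Whenever there are two options, we take the first viable one.

The choices made in $k$ stages can be recorded in a string of $2k$ bits, with $0$ written where there is no choice. The resulting condition is an elementary function of $e$ and the record. Call a record \emph{good} if all its choices follow the rule above. Restrictions of good records to earlier stages are good. By Lemma \ref{lem_extend}, a good record has exactly one good extension by one stage. Hence
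\[
\{k:\text{for every } j\leq k\text{ there is exactly one good record of } j\text{ stages}\}
\]
is a cut. This argument uses no induction for the notion of viability. Shorten this cut to a cut $J$ as in Theorem \ref{th_cuts}. For $k\in J$, let $(\sigma_k,t\res k)$ be the viable condition reached after $k$ stages. These conditions extend one another. Define
\begin{align*}
H&:=\{\chi\in J\cap\Sent_{\LL^+}:\ \sigma_k\wedge\neg\chi\text{ is refutable for some }k\in J\},\\
T&:=\{i\in J:\ t_i=1\}.
\end{align*}
No $\sigma_k$ is refutable. Every sentence in $J$ is decided at a stage in $J$, and every existential sentence in $J$ gets a witness in $J$. Since $\sigma_0=e$, the first item follows. In particular, $M_H\models\EA$ by (\ref{eq_truth}).

For the second item, we use the following transfer principle. Let $\rho(x_1,\ldots,x_n)$ be a standard $\LL$-formula, let $\beta(X;\bar x)$ be a standard Boolean combination of $X(x_1),\ldots,X(x_n)$, and let $d$ be standard. Suppose that
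\begin{equation}\label{eq_transfer}
\EA\vdash\Reg(X)\wedge\bigwedge_{l=1}^n\Cor(X,N_d(x_l))\wedge\rho(\bar x)\rightarrow\beta(X;\bar x).
\end{equation}
Then $(M_H,T)\models\forall\bar x\,(\rho(\bar x)\rightarrow\beta(T;\bar x))$. Indeed, suppose that $\rho$ holds and $\beta$ fails at $i_1,\ldots,i_n$. By (\ref{eq_truth}), there is $k\in J$ above $i_1,\ldots,i_n$ such that $\sigma_k\wedge\neg\rho(c_{i_1},\ldots,c_{i_n})$ is refutable. For any $\theta$, the conjuncts $\theta(c_{i_l})^{t_{i_l}}$ of $\Phi_{t\res k,d}[\theta]$ contradict $\beta(\theta;c_{i_1},\ldots,c_{i_n})$. Substituting $\theta$ for $X$ in (\ref{eq_transfer}), we see that $\sigma_k\wedge\Phi_{t\res k,d}[\theta]$ is refutable. This contradicts viability.

With $d=0$, the transfer principle shows that in $M_H$:
\begin{itemize}
\item $T$ respects equality and is regular.
\item $T$ satisfies the axioms for atomic sentences and for the connectives.
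\item An existential sentence with a child in $T$ is in $T$.
\item All children of a universal sentence in $T$ are in $T$.
\end{itemize}
If $i$ is a quantified sentence of $M_H$, then by construction $2i+1$ is a child of $i$ in $M_H$, and $t_{2i+1}=t_i$. So an existential sentence in $T$ has a child in $T$, and a universal sentence outside $T$ has a child outside $T$. This proves the second item.

For the third item, write $x^X(a)$ for $X(\exists z\,(z=\num a\wedge x))$. The proof of Lemma \ref{lem_unfold} for $\Sigma$ uses compositionality only within some standard distance $d$ from the root of $\Sigma[x]$. So $\EA$ proves, for all $\LL$-formulae $x$ with at most $z$ free,
\[
\Cor\big(X,N_d(\Sigma[x])\big)\wedge\Sigma(x^X)\rightarrow X(\Sigma[x]).
\]
For every $\theta$, the sentence $\forall x\,\Sigma(x^\theta)$ follows from an instance of $\Sigma$, so it is provable in $U$. Under $\Con(U)$, everything refuted by $U$ is refutable. Hence the argument for the transfer principle applies, and it shows that $(M_H,T)$ satisfies $T(\Sigma[x])$ for all such $x$. By the second item and Lemma \ref{lem_unfold}, this is $\Int_\Sigma$.
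\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}, direction $\lhd$]
Apply Proposition \ref{prop_model} with $e:=(0=0)$, which is not refutable. If $\alpha$ is an axiom of $U$ with code $n\in\omega$, then $\Con(U\res\num n)$ implies that $\neg\alpha$ is refutable. So $\alpha\in H$, and $M_H\models\alpha$ by (\ref{eq_truth}). This proves the first part of the theorem. The second part follows from the last item of the proposition.
\end{proof}

\section{Consequences}

In this section, $A$ is a consistent, finitely axiomatised base theory.

\subsection{Comprehension, iterated truth, and self-referential truth}

\begin{cor}\label{cor_aca}
$\CT^-[\PA]+\INT\bowtie\G(\ACA)$. In particular, $\CT^-[\PA]+\INT$ interprets $\ACA$, but it is not interpretable in $\ACA$.
\end{cor}
\begin{proof}
By Theorems \ref{th_main} and \ref{th_visser}, the truth theory is mutually interpretable with $\G(\G(\PA))$, and it interprets $\G(\PA)$. The theories $\G(\PA)$ and $\ACA$ are finitely axiomatised and mutually interpretable, so $\G(\G(\PA))\bowtie\G(\ACA)$. Now use Theorem \ref{th_g2}.
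\end{proof}

The Kripke--Feferman theory $\KF^-[A]$ consists of $A$, regularity for the sentences of $\LL\cup\{T\}$, and the axiom $\forall x\,(Tx\leftrightarrow\Delta(T,x))$, where $\Delta$ is Kripke's Strong Kleene operator; see \cite{halbach}. We need only two properties of $\Delta$. First, provably in $\EA$, it preserves regularity. Second, it can be written as
\[
\Delta(X,x)\ =\ \big(\Cj(x)\wedge\forall y\,(y\prec x\rightarrow Xy)\big)\vee\big(\neg\Cj(x)\wedge\exists y\,(y\prec x\wedge Xy)\big)
\]
for $\LL$-formulae $\Cj$ and $\prec$. Here $y\prec x$ says that the Strong Kleene clause for $x$ refers to $y$, and $\Cj(x)$ says that this clause is conjunctive. A true $\LL$-literal counts as an empty conjunction, and a false one as an empty disjunction.

Cantini \cite{cantini} used the fact that Kripke's construction closes at stage $\omega$ in a recursively saturated model. The following proof carries out this argument on a cut.

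\begin{theorem}\label{th_kf}
$\G(A)$ interprets $\KF^-[A]$. Consequently, $\CT^-[A]$ interprets $\KF^-[A]$, but it is not interpretable in $\KF^-[A]$.
\end{theorem}
\begin{proof}
Work in $\Sot+\Con(A)$. Let $\delta_0(x):=(x\neq x)$ and $\delta_{n+1}:=\Delta[\delta_n]$, for those $n$ for which these formulae exist. The theory $A$ proves that $\delta_n$ is regular and contains $\delta_{n'}$ for $n'\leq n$. These proofs are chains of instances of fixed derivations, and their length is polynomial in that of $\delta_n$.

Let $A^*$ extend $A$ with the following \emph{axioms for $c_k$}. If $k=2m$ and $m$ codes a sentence $\exists v\,\psi$, take $\exists v\,\psi\rightarrow\psi(c_k)$. If $k=2i+1$, take for every $n$ the axiom
\begin{equation}\label{eq_sat}
\exists y\,(y\prec c_i\wedge\neg\delta_n(y))\rightarrow c_k\prec c_i\wedge\neg\delta_n(c_k).
\end{equation}
If $\eta(c_k)$ is a conjunction of axioms for $c_k$, then $A$ proves $\exists v\,\eta(v)$ with a proof of polynomial length. For odd $k$, take the greatest $n$ occurring in $\eta$ for which the antecedent of (\ref{eq_sat}) holds; its witness works for all smaller $n$ too. If there is no such $n$, any element will do. The other constants in $\eta$ have indices below $k$. So we can remove the new axioms from a proof of a contradiction, in decreasing order of $k$, at a polynomial total cost. Hence $A^*$ is consistent.

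Decide the sentences one by one, keeping consistency with $A^*$. As in Proposition \ref{prop_model}, this yields a Henkin class $H$ on a cut $J$ which contains all theorems of $A^*$ lying in $J$. If $\delta_n\in J$, then $\delta_{n+1}\in J$. For such $n$, put $T_n:=\delta_n^H$, and let $T$ be the union of these classes. Each $T_n$ is regular in $M_H$, hence so is $T$. By (\ref{eq_truth}), $T_{n+1}$ is the result of applying $\Delta$ to $T_n$ in $M_H$. As $\Delta$ is monotone, $T(i)$ implies $\Delta(T,i)$.

Conversely, assume $\Delta(T,i)$ and argue in $M_H$. If $\neg\Cj(i)$, then some $j\prec i$ lies in some $T_n$, so $i\in T_{n+1}$. Suppose that $\Cj(i)$. If there is no $j\prec i$, then $i\in T_1$. Otherwise, (\ref{eq_sat}) for $n=0$ shows that the element with index $2i+1$ is such a $j$. So it lies in some $T_n$. By (\ref{eq_sat}) for this $n$, every $j\prec i$ lies in $T_n$. Thus $i\in T_{n+1}$.

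We have shown that $\G(A)\rhd\KF^-[A]$. By Theorem \ref{th_main}, $\CT^-[A]\rhd\G(A)$. If $\KF^-[A]$ interpreted $\CT^-[A]$, then the true theory $\G(A)$ would interpret $\G(\G(A))$, contrary to Theorem \ref{th_g2}.
\end{proof}

Next, consider the finite levels of Tarski's hierarchy and of Turing's progression:
\begin{align*}
\Tar_0[A]&:=A, & \Tar_{k+1}[A]&:=\CT^-[\Tar_k[A]],\\
A_0&:=A, & A_{k+1}&:=\EA+\Con(A_k).
\end{align*}
Each level of the first hierarchy adds a new predicate $T_{k+1}$ for the whole previous language. The Friedman--Sheard theory $\FS^-[A]$ consists of $A$ together with regularity and the compositional axioms for the sentences of $\LL\cup\{T\}$, with no clause for the atomic sentences $T(t)$. It also has the rules which infer $T\phi$ from a theorem $\phi$, and conversely.

\begin{theorem}\label{th_hierarchy}
For every $k$, we have $\Tar_k[A]\bowtie A_k$. The theory $\FS^-[A]$ interprets each $\Tar_k[A]$ by a translation which fixes $\LL$, and it is interpretable in none of them.
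\end{theorem}
\begin{proof}
If $\Tar_k[A]\bowtie A_k$, then $\EA$ proves that these two finitely axiomatised theories are equiconsistent. So $\Tar_{k+1}[A]\bowtie A_{k+1}$ by Theorem \ref{th_main}. In particular, all these theories are consistent.

In $\FS^-[A]$, let $T'(x)$ say that the sentence $T(\num x)$ is in $T$. Let $\chi'$ be $\chi$ with $T'$ in place of $T$. Compositionality and regularity give $T\chi(\bar t)\leftrightarrow\chi'(\val{\bar t})$ for every standard $\chi$ and all closed terms $\bar t$. Suppose that formulae $\tau_1,\ldots,\tau_k$ provably satisfy the axioms of $\Tar_k[A]$. By the first rule, so do $\tau_1',\ldots,\tau_k'$. For a formula $\phi$ of the language of $\Tar_k[A]$, form $\phi^*$ by shifting its variables to avoid $z$ and replacing each $T_j(t)$ with $\exists z\,(z=t\wedge\tau_j(z))$. This operation commutes with connectives, quantifiers, and the substitution of closed terms. So $T(x^*)$ is a regular compositional truth predicate for that language, with each $T_j$ read as $\tau_j'$. This interprets $\Tar_{k+1}[A]$.

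Finally, $\Tar_k[A]\rhd\FS^-[A]$ would give $\Tar_k[A]\rhd\Tar_{k+1}[A]\rhd\G(\Tar_k[A])$, contrary to Theorem \ref{th_g2}.
\end{proof}

\subsection{The exact speed-up}

\begin{theorem}\label{th_speed}
Let $U$ be a consistent schematic base theory.
\begin{enumerate}
\item If an $\LL$-sentence has a proof of length $n$ in $\CTi[U]$, then it has a proof of length at most $\tow^2(n^{O(1)})$ in $U$.
\item There are $\LL$-sentences $\phi_n$ which have proofs of length $n^{O(1)}$ in $\CTi[U]$ but, for large $n$, no proofs of length less than $\tow^2(n)$ in $U$.
\end{enumerate}
For $k\geq1$, the same holds for $\Tar_k[A]$ over $A$, with $\tow^{2k}$ in place of $\tow^2$.
\end{theorem}
\begin{proof}
Let $\phi$ have a proof of length $n$ in $\CTi[U]$. Argue in $\EA$ under the assumption that $U$ does not prove $\phi$. Then $\Con(U)$ holds and $e:=\neg\phi$ is not refutable. By Proposition \ref{prop_model}, which is one fixed theorem of $\EA$, we have $(M_H,T)\models\CTi[U]$. Translating the given proof, we get $M_H\models\phi$. On the other hand, $J$ is closed under $+$ and $\times$, so following the binary numeral for $e$ we prove $e\in J$, and hence $e\in H$. The equivalence (\ref{eq_truth}) for $\neg\phi$ is proved with one step of polynomial length for each subterm and subformula. It gives $M_H\models\neg\phi$, a contradiction. Thus $\EA$ has a proof of length $n^{O(1)}$ of the sentence ``there is a $U$-proof of $\phi$.''

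Now $\EA$ follows from a finite set of true universal sentences with symbols for finitely many elementary functions. We may choose this set so that the proof predicate of $U$ is equivalent over it to a quantifier-free formula. By Herbrand's theorem with the usual bound for cut elimination (see \cite{pudlak_lengths}), some closed term of length at most $\tow(n^{O(1)})$ denotes a $U$-proof of $\phi$. A closed term of length $l$ has value at most $\tow(O(l))$. This proves the first item. Applying it $k$ times gives the upper bound for $\Tar_k[A]$.

For the second item, let $\gamma_j(x)$ say that $\tow^j(x)$ exists and that $U$ has no proof of a contradiction of length at most $\tow^j(x)$. By Lemmas \ref{lem_exp} and \ref{lem_sound}, the theory $\CTi[U]$ proves $\forall x\in I\ \gamma_0(x)$. By Lemma \ref{lem_exp}, the class
\[
\{x:\tow(x)\text{ exists and belongs to }I\}
\]
is a cut. So Theorem \ref{th_cuts} gives proofs of length $n^{O(1)}$ that $\tow^2(\num n)$ exists and belongs to $I$. Hence the sentences $\gamma_2(\num n)$ have proofs of length $n^{O(1)}$ in $\CTi[U]$.

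For $U=A$, we can iterate this. Suppose that $\Tar_k[A]$ has proofs of $\gamma_{2k}(\num n)$ of length $n^{O(1)}$, verifiably in $\EA$. Work in $\Tar_{k+1}[A]$, with $I$ defined from $T_{k+1}$. If $x\in I$, then the proof of $\gamma_{2k}(\num x)$ lies in $I$ by Lemma \ref{lem_exp}. So $\gamma_{2k}(x)$ holds by Lemma \ref{lem_sound}. Taking $x=\tow^2(\num n)$ as before, we get proofs of $\gamma_{2k+2}(\num n)$ of length $n^{O(1)}$, again verifiably in $\EA$.

Finally, fix $j\geq1$ and let $m:=\tow^j(n+1)$. This equality, with $m$ written in binary, has a proof of length polynomial in $\log m$. By Theorem \ref{th_g2}, every $U$-proof of $\gamma_j(\num{n+1})$ therefore has length at least $m^\delta-(\log m)^{O(1)}$. For large $n$, this exceeds $\tow^j(n)$. So we can take $\phi_n:=\gamma_j(\num{n+1})$, with $j=2$ or $j=2k$, respectively.
\end{proof}

Cut elimination turns a proof of length $s$ of an arithmetical sentence in $\ACA$ into a proof of length $\tow(s^{O(1)})$ in $\PA$. So the sentences $\phi_n$ show that $\CT^-[\PA]+\INT$ has non-elementary speed-up even over $\ACA$. We also obtain a contrast with the polynomial reduction of $\FS^-[\PA]$ to $\PA$ in \cite{elw}.

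\begin{cor}
The speed-up of $\FS^-[A]$ over $A$ is not bounded by any finite iterate of $\tow$. Hence $\textnormal{I}\Delta_0+\textnormal{Supexp}$ does not prove that $\FS^-[A]$ is conservative over $A$.
\end{cor}
\begin{proof}
For a fixed $k$, the translation in Theorem \ref{th_hierarchy} increases the lengths of proofs only polynomially. So the first claim follows from Theorem \ref{th_speed}. For the second, recall that by Parikh's theorem every provably total computable function of $\textnormal{I}\Delta_0+\textnormal{Supexp}$ is bounded by a finite iterate of $\tow$.
\end{proof}

\section{Conclusions}

We close with some informal comments.

\subsection{The source of the second consistency statement}

The passage from $U$ to $\G(U)$ is enough to interpret predicative comprehension and Kripke--Feferman truth. Tarski's axioms need this passage twice. The two model constructions suggest why. In Theorem \ref{th_kf}, the approximations to truth only grow, and a sentence which is never decided may be left without a truth value. The negation axiom of $\CT^-$ requires a value for every sentence. A later sentence may then force us to revise the approximation, and protecting the earlier decisions costs the exponential in the Repair Lemma. The lower bound shows that no other construction can avoid this cost.

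\subsection{The conservative side of the Tarski Boundary}

Over $\PA$, saying that the cut $I$ contains every number gives $\CT_0$. Our results show how much is provable about cuts before the boundary is crossed. The theory $\CT^-[\PA]+\INT$ proves $\Con(\PA)$ on a cut closed under exponentiation. It cannot do so on any cut closed under $\tow$, since this would give short proofs of the sentences $\gamma_3(\num n)$, contrary to Theorem \ref{th_speed}. It is natural to ask whether some natural conservative truth principle for the language of $\PA$ raises the degree above that of $\EA+\Con(\PA)$. We have also not treated base theories weaker than $\EA$, or base theories in the language of set theory.

\section*{Appendix -- a glossary of notation}

\begin{itemize}
\item Expressions are identified with their codes. The length of a code is linear in the length of the expression, and a proper subexpression has a smaller code. Indices of variables and constants are written in binary, and the code of $c_i$ exceeds $i$.
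\item $\Sent_{\LL}$ is the class of $\LL$-sentences. The \emph{depth} of a formula is the height of its syntactic tree, with atomic formulae at depth $0$.
\item A \emph{standard} formula is an actual formula, fixed in the metatheory, as opposed to one quantified over inside a theory.
\item $\num a$ is the numeral for $a$, and $\val t$ is the value of the closed term $t$. In estimates of the lengths of proofs, codes of formulae are named by binary numerals.
\item An \emph{assignment} is a coded function on variables, with the default value $0$. The assignment $y[v{:=}a]$ gives $v$ the value $a$ and otherwise agrees with $y$.
\item For a binary sequence $t$ and a bit $b$, the sequence $tb$ is $t$ followed by $b$.
\item Proofs are in a fixed Hilbert calculus. The \emph{length} of a proof is its number of symbols.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{cantini} A. Cantini, Notes on formal theories of truth, \emph{Zeitschrift für mathematische Logik und Grundlagen der Mathematik} 35 (1989), 97--130.

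\bibitem{cies_book} C. Cieśliński, \emph{The Epistemic Lightness of Truth: Deflationism and its Logic}, Cambridge University Press, 2017.

\bibitem{cies_ps} C. Cieśliński, Nonconservativity of $CT^-+PS$ over $PA$, arXiv:2612.11590, 2026.

\bibitem{clw} C. Cieśliński, M. Łełyk, B. Wcisło, The two halves of disjunctive correctness, \emph{Journal of Mathematical Logic} 23 (2023), 2250026.

\bibitem{elw} A. Enayat, M. Łełyk, B. Wcisło, Truth and feasible reducibility, \emph{Journal of Symbolic Logic} 85 (2020), 367--421.

\bibitem{ep} A. Enayat, F. Pakhomov, Truth, disjunction, and induction, \emph{Archive for Mathematical Logic} 58 (2019), 753--766.

\bibitem{ev} A. Enayat, A. Visser, New constructions of satisfaction classes, in \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.

\bibitem{feferman} S. Feferman, Arithmetization of metamathematics in a general setting, \emph{Fundamenta Mathematicae} 49 (1960), 35--92.

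\bibitem{fischer} M. Fischer, Truth and speed-up, \emph{Review of Symbolic Logic} 7 (2014), 319--340.

\bibitem{hp} P. Hájek, P. Pudlák, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{halbach} V. Halbach, \emph{Axiomatic Theories of Truth}, Cambridge University Press, 2011.

\bibitem{heck} R. Heck, The logical strength of compositional principles, \emph{Notre Dame Journal of Formal Logic} 59 (2018), 1--33.

\bibitem{kkl} H. Kotlarski, S. Krajewski, A. H. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981), 283--293.

\bibitem{leigh} G. E. Leigh, Conservativity for theories of compositional truth via cut elimination, \emph{Journal of Symbolic Logic} 80 (2015), 845--865.

\bibitem{pudlak_cuts} P. Pudlák, Cuts, consistency statements and interpretations, \emph{Journal of Symbolic Logic} 50 (1985), 423--441.

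\bibitem{pudlak_lengths} P. Pudlák, The lengths of proofs, in \emph{Handbook of Proof Theory}, Elsevier, 1998, 547--637.

\bibitem{visser_form} A. Visser, The formalization of interpretability, \emph{Studia Logica} 50 (1991), 81--105.

\bibitem{visser_frege} A. Visser, The predicative Frege hierarchy, \emph{Annals of Pure and Applied Logic} 160 (2009), 129--153.

\bibitem{visser_free} A. Visser, Can we make the Second Incompleteness Theorem coordinate free?, \emph{Journal of Logic and Computation} 21 (2011), 543--560.

\bibitem{wcislo} B. Wcisło, Saturation properties for compositional truth with propositional correctness, \emph{Annals of Pure and Applied Logic} 176 (2025), 103512.

\bibitem{wl} B. Wcisło, M. Łełyk, Notes on bounded induction for the compositional truth predicate, \emph{Review of Symbolic Logic} 10 (2017), 455--480.

\bibitem{wp} A. J. Wilkie, J. B. Paris, On the scheme of induction for bounded arithmetic formulas, \emph{Annals of Pure and Applied Logic} 35 (1987), 261--302.

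\end{thebibliography}

\end{document}
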